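\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim}{Claim}

\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\K{\mathcal{K}}
\def\e{\epsilon}
\def\one{\mathbf{1}}
\def\ol{\overline}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Higher-degree uniformity and large systems of linear forms on $\F_p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gowers and Wolf proved that an average over $m$ linear forms on $\F_p^n$ is controlled by the $U^s$ norm when the $s$th powers of the forms are linearly independent and $p$ is not too small. Manners later showed that the control is polynomial, with an exponent that is $m^{O(m^3)}$ for fixed $p$. We reduce the exponent to $m^{O(m^{1-1/s})}$, which is subexponential in $m$, and to $m^{O(1)}$ when the forms can be partitioned into boundedly many linearly independent sets. We also show, under the hypotheses of Gowers and Wolf, that the average is at most $\e$ as soon as one of the functions has $U^s$ norm at most $\exp(-m^{O_p(1)}\e^{-2})$. For fixed $\e$ this removes one exponential from the previous bound. The proofs use no inverse theorem and work in every characteristic. Finally, we give systems with bounded coefficients for which, when $p$ is large, the exponent is at least a constant multiple of $m^{1-1/s}$.
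\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L_1,\dots,L_m$ be linear forms in $d$ variables over $\F_p$, and let $G=\F_p^n$. We call a complex-valued function \emph{bounded} if its modulus is at most $1$ everywhere. For functions $f_1,\dots,f_m$ on $G$ we write
\[\Lambda(f_1,\dots,f_m)=\E_{x\in G^d}\prod_{j=1}^m f_j(L_j(x)).\]
In \cite{GW1}, Gowers and Wolf asked which uniformity norm is needed to control this average. One answer comes from the work of Green and Tao \cite{GTlin}. The \emph{Cauchy-Schwarz complexity} of the system is the least $k$ such that, for every $j$, the forms other than $L_j$ can be divided into $k+1$ classes, none of which has $L_j$ in its span. For bounded functions one then has $|\Lambda(f_1,\dots,f_m)|\leq\min_j\|f_j\|_{U^{k+1}}$.

A weaker norm is often enough. We call the system \emph{degree-$s$ independent} if the $s$-linear forms $(w_1,\dots,w_s)\mapsto L_j(w_1)\cdots L_j(w_s)$ on $\F_p^d$ are linearly independent. This holds whenever the functions $L_j^s$ are linearly independent, and the two conditions agree when $p>s$. Throughout the paper we assume that $m,s\geq 2$. The main theorem of \cite{GW3} is the following.

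\begin{theorem}\cite{GW3}\label{gw}
Let $L_1,\dots,L_m$ be degree-$s$ independent and of Cauchy-Schwarz complexity $k$, where $k,s\leq p$. Then for every $\e>0$ there exists $c>0$ such that $|\Lambda(f,\dots,f)|\leq\e$ whenever $f:G\to[-1,1]$ and $\|f\|_{U^s}\leq c$.
\end{theorem}

Hatami and Lovett \cite{HL} allowed different functions, only one of which need be uniform, and Hatami, Hatami and Lovett \cite{HHL} dealt with small characteristic. For the integer setting see \cite{GTreg,Alt}. These arguments rely on inverse theorems for the uniformity norms. Manners, first for six forms in three variables \cite{M1} and then in general \cite{M2}, found proofs that use only the Cauchy-Schwarz inequality and therefore give polynomial bounds.

To describe his result, let us say that the system has \emph{height at most $H$} if its coefficients can be represented by integers of modulus at most $H$. We always take $H\geq 4$, and $H=2p$ is always admissible. We write $\log$ for the logarithm to base $2$. Implied constants are absolute unless a subscript says otherwise.

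\begin{theorem}\cite[Theorem 1.1.5]{M2}\label{manners}
Let $L_1,\dots,L_m$ be degree-$s$ independent and of height at most $H$. Then there is a constant $C\leq(m\log H)^{O(m^3)}$ such that
\begin{equation}\label{control}
|\Lambda(f_1,\dots,f_m)|^C\leq\min_j\|f_j\|_{U^s}
\end{equation}
for every $n$ and all bounded functions $f_1,\dots,f_m$ on $\F_p^n$.
\end{theorem}

Manners also showed that some dependence on $H$ is necessary. Better exponents are available for certain special systems \cite{CGS}, but as far as we know Theorem \ref{manners} is the best general bound in the literature. Our subject is its dependence on the number of forms. Let $\kappa$ denote the least number of linearly independent sets into which $L_1,\dots,L_m$ can be partitioned. Our first result replaces $m^3$ by $\kappa$.

\begin{theorem}\label{main}
Let $L_1,\dots,L_m$ be degree-$s$ independent and of height at most $H$. Then \eqref{control} holds with
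\[C\leq(m\log H)^{O(\kappa)}.\]
Moreover, $\kappa\leq 2m^{1-1/s}$.
\end{theorem}

Thus, for fixed $p$ and $s$ the exponent is subexponential in $m$. For square-independent systems it is $m^{O_p(\sqrt m)}$. If every $d$ of the forms are independent then $\kappa=\lceil m/d\rceil$, so the exponent is polynomial in $m$ when $m=O(d)$.

Our second result gives up the polynomial dependence on $\e$ in return for a bound in which $k$ takes the place of $\kappa$.

\begin{theorem}\label{second}
Let $L_1,\dots,L_m$ be degree-$s$ independent, of height at most $H$ and of Cauchy-Schwarz complexity $k$. If $f_1,\dots,f_m$ are bounded and $|\Lambda(f_1,\dots,f_m)|\geq\e>0$, then
\[\min_j\|f_j\|_{U^s}\geq\exp\bigl(-(m\log H)^{O(k+1)}\e^{-2}\bigr).\]
Moreover, $k\leq p\log m$.
\end{theorem}

In particular, one may take $c=\exp(-m^{O_p(1)}\e^{-2})$ in Theorem \ref{gw}. If the hypothesis $k\leq p$ is dropped, one may still take $c=\exp(-m^{O_p(\log m)}\e^{-2})$. For fixed $\e$, the value of $c$ supplied by Theorem \ref{manners} is doubly exponentially small in $m$.

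In the other direction, the exponent cannot be bounded in terms of $s$, $k$ and $H$ alone.

\begin{theorem}\label{lower}
For every $s\geq2$ there is a constant $c_s>0$ with the following property. For infinitely many $m$ there is a system of $m$ forms, with integer coefficients of modulus at most $s$, which for every sufficiently large $p$ is degree-$s$ independent, has Cauchy-Schwarz complexity $O_s(1)$, and does not satisfy \eqref{control} with any $C<c_sm^{1-1/s}$.
\end{theorem}

One would like to know that the exponent is always polynomial in $m$. We do not prove this. At the end of the paper we identify the one step that prevents us from doing so when $k$ is bounded.

Here is an outline of the argument. We define classes $\A_t$ of structured functions, which stand in for polynomial phases of degree $t-1$. Given a large average, we first replace $f_2,\dots,f_m$ by members of $\A_{k+1}$. We then pass from $\A_{t+1}$ to $\A_t$ for $t=k,k-1,\dots,s$, after which it is immediate that $\|f_1\|_{U^s}$ is large. Replacing a single function by a structured one typically squares the average, so if we treated the functions one at a time we would lose a factor $2^m$ in the exponent at every stage. In \S\ref{sec:struct} we show that functions evaluated at independent points can all be replaced at once, with a loss that is polynomial in $m$. The initial replacement therefore takes $\kappa$ rounds. From then on each function is itself an average over variables of its own, so we have independence for free, and each later stage takes just three rounds.

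Several of the ingredients have a history. Substituting dual functions into an average and lowering the degree step by step are techniques of Peluse \cite{Pel} and of Peluse and Prendiville \cite{PP}. From Manners \cite{M2} we take the idea of imitating a calculation in multilinear algebra by analytic means, and in particular of moving an integer from one argument of a multilinear form to another at a cost that depends on its logarithm. The classes $\A_t$ are close relatives of the uniformly almost periodic functions of Tao \cite{Tao} and the generalized convolutions in \cite{Zhao}. However, the only facts we use without proof are the basic properties of the uniformity norms, for which see \cite{G1} or \cite[Appendix B]{GTlin}.

\section{Structured functions and a decomposition theorem}\label{sec:struct}

In what follows, all vector spaces on which functions are defined are finite-dimensional spaces over $\F_p$. Inner products and $L_q$ norms are defined using averages. A \emph{cylinder product} on $V_1\times\dots\times V_t$ is a function $b_1\cdots b_t$, where each $b_i$ is bounded and does not depend on the $i$th variable.

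\begin{definition}
Let $V_1,\dots,V_t$ be subspaces of $X$, where $t\geq1$. We write $\A(V_1,\dots,V_t)$ for the set of all $F:X\to\C$ such that, for every $x\in X$, the function
\[(h_1,\dots,h_t)\mapsto F(x+h_1+\dots+h_t)\]
is a convex combination of cylinder products on $V_1\times\dots\times V_t$.
\end{definition}

Such functions are bounded. The next lemma lists the rules by which we shall recognize them, and we shall use it constantly.

\begin{lemma}\label{rules}
\begin{enumerate}
\item The set $\A(V_1,\dots,V_t)$ is convex and closed under products and complex conjugation. It contains every bounded function that is invariant under translation by one of the $V_i$.
\item The set is unchanged if we permute the $V_i$, and can only grow if we shrink them or add further subspaces to the list.
\item If $\pi:X\to Y$ is linear and $F\in\A(\pi V_1,\dots,\pi V_t)$, then $F\circ\pi\in\A(V_1,\dots,V_t)$.
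\item If $\pi:X\to Y$ is a linear surjection and $F\in\A(V_1,\dots,V_t)$, then the function $\pi_*F(y)=\E_{x\in\pi^{-1}(y)}F(x)$ belongs to $\A(\pi V_1,\dots,\pi V_t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (3) follow from the definition, since a product of cylinder products is a cylinder product. So do the statements about permuting and shrinking. Suppose we add a subspace $V_{t+1}$. For each value of $h_{t+1}$ we can write $F(x+h_1+\dots+h_{t+1})$ as the expectation of a random cylinder product in $h_1,\dots,h_t$. Making these choices independently gives a random cylinder product in all $t+1$ variables, with $b_{t+1}=1$.

For (4), choose right inverses $\sigma_i:\pi V_i\to V_i$ of $\pi$. Then
\[\pi_*F(y+h_1+\dots+h_t)=\E_{x\in\pi^{-1}(y)}F(x+\sigma_1h_1+\dots+\sigma_th_t),\]
which is a convex combination of cylinder products.
\end{proof}

For $v\in\F_p^a$, let $vG$ be the subspace $\{(v_1h,\dots,v_ah):h\in G\}$ of $G^a$. We abbreviate $\A(v^1G,\dots,v^tG)$ to $\A[v^1,\dots,v^t]$. For functions on $G$ itself we write $\A_t$ for $\A(G,\dots,G)$, where $G$ occurs $t$ times.

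If $\K$ is a non-empty set of bounded functions, we put $\|g\|_\K=\sup_{a\in\K}|\ip{g,a}|$. Substituting $h_1+\dots+h_t$ for the variable and applying the Cauchy-Schwarz inequality once for each factor of a cylinder product gives the standard estimate
\begin{equation}\label{cut}
\|g\|_{\A_t}\leq\|g\|_{U^t}.
\end{equation}

We shall need to split a bounded function into a structured part, a uniform part and an error that is small in $L_1$. Decompositions of this kind appear in \cite{GW2} and \cite{TW}. Since the exact form of the bounds matters, we include a proof.

\begin{lemma}\label{decomp}
Let $\K$ be a non-empty, closed, absolutely convex set of bounded functions on a finite set, and let $B\geq1$ and $\delta>0$. Then every bounded function $g$ can be written as $u+h+e$, where
\[u\in\delta^{-1}\K,\qquad \|h\|_\K\leq\delta,\qquad\|h\|_\infty\leq B,\qquad\|h\|_2\leq1,\qquad\|e\|_1\leq 1/B.\]
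\end{lemma}

\begin{proof}
Among all decompositions $g=u+h+e$ and all $\lambda\geq0$ with $u\in\lambda\K$, choose one that minimizes $\frac12\|h\|_2^2+B\|e\|_1+\delta\lambda$. The choice $h=g$ shows that the minimum is at most $\frac12$, which gives the statements about $u$, $\|h\|_2$ and $\|e\|_1$. If $|h(y)|>B$ for some $y$, then we could do better by transferring a small multiple of $h(y)$ to $e(y)$. If $\operatorname{Re}\ip{h,a}>\delta$ for some $a\in\K$, then we could do better by transferring $\tau a$ from $h$ to $u$ and increasing $\lambda$ by $\tau$, for a small $\tau>0$.
\end{proof}

Let us say that a multilinear form $T$ has a \emph{bounded kernel} if
\[T(g_1,\dots,g_m)=\E_{y_1\in Y_1,\dots,y_m\in Y_m}\Psi(y_1,\dots,y_m)g_1(y_1)\cdots g_m(y_m)\]
for some bounded function $\Psi$. The form $\Lambda$ does not usually have this property, because the points $L_j(x)$ are not independent. For forms that do have it, we can replace all the functions simultaneously.

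\begin{proposition}\label{simul}
Let $T$ be an $m$-linear form with a bounded kernel, let $\K_j$ be a non-empty set of bounded functions on $Y_j$ for each $j$, and let $C\geq1$. Suppose that for all bounded $g_1,\dots,g_m$ and all $r\geq1$,
\begin{equation}\label{hyp}
|T(g_1,\dots,g_m)|\geq2^{-r}\quad\text{implies}\quad\min_j\|g_j\|_{\K_j}\geq2^{-Cr}.
\end{equation}
If $|T(g_1,\dots,g_m)|\geq2^{-r}$ for some bounded $g_1,\dots,g_m$ and some $r\geq1$, then there are $a_j\in\K_j$ such that $|T(a_1,\dots,a_m)|\geq2^{-O(Cm^3r)}$.
\end{proposition}

\begin{proof}
Passing to closed absolutely convex hulls changes neither the seminorms $\|\cdot\|_{\K_j}$ nor the supremum of $|T|$ on $\K_1\times\dots\times\K_m$. We may therefore apply Lemma \ref{decomp} to write $g_j=u_j+h_j+e_j$, with
\[B=3^m2^{r+1}\qquad\text{and}\qquad\delta=B^{-C(m+1)}.\]
Substituting $u_j=g_j-h_j-e_j$, we expand $T(u_1,\dots,u_m)$ as $T(g_1,\dots,g_m)$ plus $3^m-1$ other terms.

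All the $g_j$, $h_j$ and $e_j$ have $L_1$ norm at most $1$ and the kernel is bounded, so a term that involves some $e_j$ has modulus at most $1/B$. Every remaining term involves some $h_j$. The functions $h_j/B$ are bounded and satisfy $\|h_j/B\|_{\K_j}<\delta$, so by \eqref{hyp} such a term has modulus at most $B^mB^{-(m+1)}=1/B$.

It follows that $|T(u_1,\dots,u_m)|\geq2^{-r-1}$. The supremum of $|T|$ on $\K_1\times\dots\times\K_m$ is therefore at least $2^{-r-1}\delta^m$. Since $\log B=O(mr)$, this is the bound claimed.
\end{proof}

\section{Kernels that carry scalars}\label{sec:kernels}

Fix an integer $t\geq2$. If $P$ is a polynomial of degree $t$, then its associated $t$-linear form is unaffected when we move a scalar from one argument to another. Our structured functions do not come with a multilinear form, and the purpose of this section is to provide a substitute for this identity.

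We regard a function $W$ on $X\times Y$ as the kernel of the operator $Wg(x)=\E_yW(x,y)g(y)$. Products and adjoints of kernels are those of the corresponding operators. By the spectral theorem and Jensen's inequality, if $W$ is positive semidefinite and $g$ is bounded, then
\begin{equation}\label{jensen}
\ip{W^Ng,g}\geq\ip{Wg,g}^N\qquad(N\geq1).
\end{equation}

\begin{definition}
Let $\alpha=(\alpha_1,\dots,\alpha_t)\in(\F_p^a)^t$ and $\beta=(\beta_1,\dots,\beta_t)\in(\F_p^b)^t$. A kernel $W$ on $G^a\times G^b$ \emph{links $\alpha$ to $\beta$} if $W\in\A[(\alpha_1,\beta_1),\dots,(\alpha_t,\beta_t)]$. A kernel on $G\times G$ \emph{carries} the scalar $\lambda$ if it links $(1,\lambda,1,\dots,1)$ to $(\lambda,1,1,\dots,1)$.
\end{definition}

The example to keep in mind is $W(z,z')=\exp(2\pi i(P(z)-P(z'))/p)$. It links $\alpha$ to $\beta$ whenever $\alpha_1\cdots\alpha_t=\beta_1\cdots\beta_t$, so it carries every scalar.

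\begin{lemma}\label{links}
\begin{enumerate}
\item If $W$ links $\alpha$ to $\beta$ and $W'$ links $\beta$ to $\gamma$, then $W^*$ links $\beta$ to $\alpha$ and $WW'$ links $\alpha$ to $\gamma$.
\item If $W$ carries $\lambda$ and $W'$ carries $\mu$, then $W^*$ carries $\lambda$ and $WW'$ carries $\lambda\mu$.
\item If $W_i$ carries $\alpha_i$ for $2\leq i\leq t$, then $W_2\cdots W_t$ links $(\alpha_1,\dots,\alpha_t)$ to $(\alpha_1\cdots\alpha_t,1,\dots,1)$ for every $\alpha_1\in\F_p$.
\item If $W$ carries $1$, then it maps bounded functions into $\A_{t+1}$ and maps $\A_t$ into $\A_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the statement about $W^*$ is clear. The function $W(x,y)W'(y,z)$ belongs to the class defined by the vectors $(\alpha_i,\beta_i,\gamma_i)$, and we can average over $y$ by Lemma \ref{rules}(4).

The vectors that define a class may be permuted and multiplied by arbitrary scalars, by Lemma \ref{rules}(2). So if $W$ carries $\lambda$ then so does $W^*$, and $W$ links $\alpha$ to $\beta$ whenever $\beta$ is obtained from $\alpha$ by moving a factor $\lambda$ from one coordinate to another. Together with (1) this proves (2) and (3).

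For (4), observe that if $g$ is bounded then $W(z,z')g(z')$ belongs to the class defined by $t$ copies of $(1,1)$ together with $(1,0)$. If $g\in\A_t$ then the last vector is not needed. Now average over $z'$.
\end{proof}

Our first examples of such kernels come straight from the definition of $\A_{t+1}$.

\begin{lemma}\label{factor}
Every $a\in\A_{t+1}$ is a convex combination of functions $Sb$, where $b$ is a bounded function on $G^t$ and $S$ is a bounded kernel on $G\times G^t$ such that $SS^*$ carries $0$ and $1$.
\end{lemma}

\begin{proof}
Write $a(y_0+\dots+y_t)$ as a convex combination of cylinder products $b_0\cdots b_t$. Substitute $y_0=z-y_1-\dots-y_t$ and average over $y=(y_1,\dots,y_t)$. Each cylinder product becomes $Sb(z)$, where $b=b_0$ and
\[S(z,y)=\prod_{i=1}^tb_i(z-y_1-\dots-y_t,y_1,\dots,y_t).\]
The $i$th factor is unchanged if we add the same element to $z$ and $y_i$. Thus $S$ links $(1,\dots,1)$ to the standard basis of $\F_p^t$, and $SS^*$ carries $1$ by Lemma \ref{links}(1). Also, $SS^*(z,z')=\E_yS(z,y)\ol{S(z',y)}$ belongs to $\A[(1,0),(0,1)]$, so it carries $0$.
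\end{proof}

Composition of kernels gives us multiplication. Addition will come from the next lemma, which is a single application of the Cauchy-Schwarz inequality. We write $\Delta_2$ and $\Delta_3$ for the diagonal subspaces of $X^2$ and $X^3$.

\begin{lemma}\label{quad}
Let $W\in\A(\Delta_2,\dots,\Delta_2)$, where $\Delta_2$ occurs $t$ times. Let $g$ and $g'$ be bounded functions on $X$ with $|\E_{z,z'}g(z)W(z,z')g'(z')|\geq\e$. Then there is a function $J\in\A(\Delta_3,\dots,\Delta_3)$, where $\Delta_3$ occurs $t-1$ times, such that
\[\E_{z_1,z_2,z_3}J(z_1,z_2,z_3)\,g(z_1)\ol{g(z_2)}\,g'(z_3)\ol{g'(z_2+z_3-z_1)}\geq\e^2.\]
\end{lemma}

\begin{proof}
Add $h_1+\dots+h_t$ to both $z$ and $z'$ and average over $h_1,\dots,h_t\in X$. Write $u=h_2+\dots+h_t$. By convexity we can choose, for each pair $(z,z')$, a cylinder product $b_1\cdots b_t$ in the variables $h_i$ in such a way that
\[\bigl|\E_{z,z',h_1,\dots,h_t}\,g(z+h_1+u)g'(z'+h_1+u)\,b_1\cdots b_t\bigr|\geq\e.\]
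Since $b_1$ does not depend on $h_1$, it follows that
\[\E_{z,z',h_2,\dots,h_t}\bigl|\E_{h_1}g(z+h_1+u)g'(z'+h_1+u)\,b_2\cdots b_t\bigr|^2\geq\e^2.\]
Expand the square, calling the second copy of the inner variable $h_1'$ and the second copies of the functions $b_i'$. Put
\[z_1=z+h_1+u,\qquad z_2=z+h_1'+u,\qquad z_3=z'+h_1+u,\]
so that $z'+h_1'+u=z_2+z_3-z_1$. This defines a linear surjection $\pi$ onto $X^3$, and we take $J=\pi_*\bigl(\prod_{i\geq2}b_i\ol{b_i'}\bigr)$. For each $i\geq2$, the function $b_i\ol{b_i'}$ is invariant under the coordinate subspace of $h_i$, and $\pi$ maps that subspace onto $\Delta_3$. So $J$ belongs to the required class.
\end{proof}

We can now show that a function which correlates with $\A_{t+1}$ gives rise to a single kernel that carries all integers up to $H$.

\begin{proposition}\label{scalars}
There is a constant $C_H=(\log H)^{O(1)}$ with the following property. If $g$ is bounded, $r\geq1$ and $\|g\|_{\A_{t+1}}\geq2^{-r}$, then there is a positive semidefinite kernel $W$ that carries every integer of modulus at most $H$ and satisfies $\ip{Wg,g}\geq2^{-C_Hr}$.
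\end{proposition}

\begin{proof}
Let $\Sigma$ be a set of integers that contains $0$ and $1$. We say that $\Sigma$ has \emph{cost} at most $C$ if the proposition is true with $\Sigma$ in place of $[-H,H]$ and $C$ in place of $C_H$.

The set $\{0,1\}$ has cost at most $2$. Indeed, Lemma \ref{factor} gives $S$ and $b$ with $|\ip{g,Sb}|\geq2^{-r}$, and then $\ip{SS^*g,g}=\|S^*g\|_2^2\geq2^{-2r}$. If $\Sigma$ has cost at most $C$, then the product set $\Sigma\Sigma$ has cost at most $2C$, as we see by squaring $W$ and using \eqref{jensen}. The main step is the corresponding statement for sums.

\begin{claim}
If $\Sigma$ has cost at most $C$, where $C\geq1$, then $\Sigma+\Sigma-\Sigma$ has cost $O(C)$.
\end{claim}

\begin{proof}
For $z\in G^3$ let $\pi(z)=z_2+z_3-z_1$. Apply Lemma \ref{quad} to the kernel $SS^*$ just found and the functions $\ol g$ and $g$. With the resulting function $J$, define
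\[T(g_1,g_2,g_3)=\E_{z\in G^3}J(z)\ol{g(\pi(z))}\,g_1(z_1)g_2(z_2)g_3(z_3).\]
This form has a bounded kernel, and $T(\ol g,g,g)\geq2^{-4r}$.

For bounded $g_1,g_2,g_3$ we have $|T(g_1,g_2,g_3)|\leq\|g_i\|_{\A_{t+1}}$ for each $i$. To see this when $i=1$, take $t-1$ copies of $(1,1,1)$ together with $(1,1,0)$ and $(1,0,0)$. Every factor other than $g_1(z_1)$ belongs to the class defined by these vectors, and all the vectors have first coordinate $1$. So the average of the product of those factors over $z_2$ and $z_3$ belongs to $\A_{t+1}$. For $i=2$ the last two vectors are $(1,1,0)$ and $(0,1,0)$, and for $i=3$ they are $(1,0,1)$ and $(0,0,1)$.

By our assumption on $\Sigma$, it follows that \eqref{hyp} holds when each $\K_i$ consists of the images of bounded functions under kernels that carry every element of $\Sigma$. Proposition \ref{simul} therefore provides such kernels $W_i$ and bounded functions $g_i$ with
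\[|T(W_1g_1,W_2g_2,W_3g_3)|\geq2^{-O(Cr)}.\]
The left-hand side equals $|\ip{R(g_1\otimes g_2\otimes g_3),g}|$, where $R$ is the kernel on $G\times G^3$ given by
\[R(x,y)=\E_{z\in\pi^{-1}(x)}J(z)\prod_{i=1}^3W_i(z_i,y_i).\]
Hence $\ip{RR^*g,g}\geq2^{-O(Cr)}$, and it remains to see which scalars $RR^*$ carries.

We obtain $RR^*(x,x')$ by averaging
\[J(z)\ol{J(z')}\prod_{i=1}^3W_iW_i^*(z_i,z_i')\]
over $z\in\pi^{-1}(x)$ and $z'\in\pi^{-1}(x')$. Let $\lambda=(\lambda_1,\lambda_2,\lambda_3)\in\Sigma^3$, let $\one=(1,1,1)$, and consider the class
\[\A[(\one,\lambda),(\lambda,\one),(\one,\one),\dots,(\one,\one)]\]
defined by $t$ vectors. It contains $J(z)$, since $t-1$ of the vectors have $\one$ as their first half. Similarly it contains $\ol{J(z')}$. It contains $W_iW_i^*(z_i,z_i')$, since $W_i$ carries $\lambda_i$ and $W_i^*$ carries $1$. Applying Lemma \ref{rules}(4) to $\pi\times\pi$, we find that $RR^*$ carries $\lambda_2+\lambda_3-\lambda_1$.
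\end{proof}

Two applications of the claim to $\{0,1\}$ show that $[-4,4]$ has cost $O(1)$. By taking a product set and then applying the claim, we can pass from $[-N,N]$ to $[-N^2,N^2]$ while multiplying the cost by an absolute constant. Doing this $\lceil\log\log H\rceil$ times proves the proposition.
\end{proof}

Let $\B$ be the set of all products $W_1\cdots W_t$ of $t$ kernels, each of which carries every integer of modulus at most $H$. By Lemma \ref{links}(2), every member of $\B$ carries $1$, and $\B$ is closed under left multiplication by kernels that carry $1$. Taking the $t$th power of the kernel in Proposition \ref{scalars} gives the statement that we shall use.

\begin{corollary}\label{bcor}
If $g$ is bounded, $r\geq1$ and $\|g\|_{\A_{t+1}}\geq2^{-r}$, then there exists $B\in\B$ with $\ip{Bg,g}\geq2^{-tC_Hr}$.
\end{corollary}

\section{Consequences of degree-$s$ independence}

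From now until the end of \S\ref{sec:proofs}, $L_1,\dots,L_m$ is a degree-$s$ independent system of height at most $H$ and Cauchy-Schwarz complexity $k$. In particular, no form is a multiple of another, so $k\leq m-2$. We write $e_j$ for the $j$th standard basis vector of $\F_p^m$ and $\one$ for $e_1+\dots+e_m$.

Degree-$t$ independence says precisely that the vectors
\begin{equation}\label{vectors}
\bigl(L_j(w_1)\cdots L_j(w_t)\bigr)_{j=1}^m\qquad(w_1,\dots,w_t\in\F_p^d)
\end{equation}
span $\F_p^m$. It holds for all $t\geq s$: given an expression for $e_j$ in degree $t$, multiply it coordinatewise by $(L_i(w))_{i=1}^m$, where $L_j(w)=1$.

The next proposition turns this spanning property into an inequality.

\begin{proposition}\label{key}
Let $t\geq s$, let $B_1,\dots,B_m\in\B$ and let $g_1,\dots,g_m$ be bounded. Then
\[|\Lambda(B_1g_1,\dots,B_mg_m)|^{4m}\leq\min_j\|g_j\|_{\A_t}.\]
\end{proposition}

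\begin{proof}
Write $B_j=P_jW_j$, where $W_j$ is the last of the $t$ factors. For $z,z'\in X=G^m$ define
\[\Psi(z)=\E_{x\in G^d}\prod_jP_j(L_j(x),z_j),\qquad W(z,z')=\prod_jW_j(z_j,z_j'),\qquad g(z)=\prod_jg_j(z_j).\]
Then
\[\Lambda(B_1g_1,\dots,B_mg_m)=\E_{z,z'}\Psi(z)W(z,z')g(z').\]
Let $\e$ be the modulus of this quantity.

Let $\Gamma$ be the set of those vectors \eqref{vectors} for which $w_1$ is arbitrary and $w_2,\dots,w_t$ are standard basis vectors. It is closed under scalar multiplication and spans $\F_p^m$, so every vector is a sum of $m$ elements of $\Gamma$. If $c\in\Gamma$ arises from $w_1,\dots,w_t$, then $L_j(w_2),\dots,L_j(w_t)$ are coefficients of $L_j$. By Lemma \ref{links}(3), $P_j$ links $(L_j(w_1),\dots,L_j(w_t))$ to $(c_j,1,\dots,1)$. Therefore the function $\prod_jP_j(L_j(x),z_j)$ belongs to $\A[(w_1,c),(w_2,\one),\dots,(w_t,\one)]$. Averaging over $x$, we find that
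\begin{equation}\label{psi}
\Psi\in\A[c,\one,\dots,\one]\quad\text{for every }c\in\Gamma.
\end{equation}

Each $W_j$ carries $1$, so the transpose of $W$ satisfies the hypothesis of Lemma \ref{quad}. Apply that lemma with $g'=\Psi$, and for $y,y'\in X$ put
\[K(y,y')=\E_{y''\in X}J(y,y',y'')\Psi(y'')\ol{\Psi(y'+y''-y)}.\]
The conclusion is that $\ip{K\ol g,\ol g}\geq\e^2$. Hence $\ip{KK^*\ol g,\ol g}\geq\e^4$, and by \eqref{jensen} the kernel $M=(KK^*)^m$ satisfies
\begin{equation}\label{path}
\E_{z,z'}g(z)M(z,z')\ol{g(z')}\geq\e^{4m}.
\end{equation}

Now let $b\in\F_p^m$ and $c\in\Gamma$. Consider the class of functions on $X^3$ defined by the vector $(b,b+c,0)$ and $t-1$ copies of $(\one,\one,\one)$. It contains $J$, because of the last $t-1$ vectors. It contains $\Psi(y'')$, which is invariant in the direction of the first vector. Finally, it contains $\ol{\Psi(y'+y''-y)}$, by \eqref{psi}. Thus $K$ links $(b,\one,\dots,\one)$ to $(b+c,\one,\dots,\one)$. Since $0\in\Gamma$, the same is true of $KK^*$.

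Writing $-e_j$ as a sum of $m$ elements of $\Gamma$, we deduce that $M$ links $(e_j,\one,\dots,\one)$ to $(0,\one,\dots,\one)$. The factors $\ol{g(z')}$ and $g_i(z_i)$ with $i\neq j$ in \eqref{path} are invariant in the direction $(e_j,0)$. So if we multiply them by $M$ and average over all variables other than $z_j$, we obtain a member of $\A_t$. By \eqref{path}, $\|g_j\|_{\A_t}\geq\e^{4m}$.
\end{proof}

We are ready to lower the order of $m-1$ structured functions at once. The point to notice is that if $S_2,\dots,S_m$ are bounded kernels and $f_1$ is bounded, then the form
\[(b_2,\dots,b_m)\mapsto\Lambda(f_1,S_2b_2,\dots,S_mb_m)\]
has a bounded kernel, namely $\E_xf_1(L_1(x))\prod_{j\geq2}S_j(L_j(x),y_j)$. This makes Proposition \ref{simul} available.

Given bounded functions $f_i$ for $i\neq j$, the \emph{dual function at $j$} is the bounded function
\[D_j(z)=\E_{x:L_j(x)=z}\prod_{i\neq j}f_i(L_i(x)).\]
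It satisfies $\Lambda(f_1,\dots,f_m)=\ip{f_j,\ol{D_j}}$ for every $f_j$.

\begin{proposition}\label{lowering}
There is a constant $Q=(m\log H)^{O(1)}$ with the following property. Let $s\leq t\leq m$ and $r\geq1$, let $f_1$ be bounded, and suppose that $|\Lambda(f_1,a_2,\dots,a_m)|\geq2^{-r}$ for some $a_2,\dots,a_m\in\A_{t+1}$. Then $|\Lambda(f_1,a_2',\dots,a_m')|\geq2^{-Qr}$ for some $a_2',\dots,a_m'\in\A_t$.
\end{proposition}

\begin{proof}
We apply Proposition \ref{simul} three times. In this proof, a quantity is \emph{large} if its modulus is at least $2^{-(m\log H)^{O(1)}r}$.

By Lemma \ref{factor} and multilinearity we may assume that $a_j=S_jb_j$ for each $j\geq2$. Fix the kernels $S_j$ and regard the average as a form in the $b_j$. For each $j$ it equals $\ip{b_j,S_j^*\ol{D_j}}$. So \eqref{hyp} holds with $C=1$ if $\K_j$ is the set of images of bounded functions under $S_j^*$. We obtain bounded functions $g_j$ such that
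\[\Lambda(f_1,W_2g_2,\dots,W_mg_m)\]
is large, where $W_j=S_jS_j^*$ is self-adjoint and carries $1$.

Next, regard this as a form in the $g_j$. It equals $\ip{g_j,W_j\ol{D_j}}$, which has modulus at most $\|g_j\|_{\A_{t+1}}$ by Lemma \ref{links}(4). By Corollary \ref{bcor}, \eqref{hyp} holds with $C=tC_H$ if $\K_j$ is the set of images of bounded functions under members of $\B$. Since $W_j\B\subset\B$, we obtain $B_j\in\B$ and new bounded functions $g_j$ such that
\[T(g_2,\dots,g_m)=\Lambda(f_1,B_2g_2,\dots,B_mg_m)\]
is large.

Finally, we check that $T$ satisfies \eqref{hyp} with $\K_j=\A_t$. Suppose that $|T(g_2,\dots,g_m)|\geq2^{-\rho}$ for some bounded $g_j$ and some $\rho\geq1$, and let $D$ be the dual function at $1$. Each $B_jg_j$ belongs to $\A_{t+1}$, so $D$ does too, by Lemma \ref{rules} applied with all the subspaces equal to $G^d$. Hence
\[\|\ol D\|_{\A_{t+1}}\geq\|D\|_2^2\geq2^{-2\rho}.\]
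By Corollary \ref{bcor} there is $B_1\in\B$ with
\[\Lambda(B_1\ol D,B_2g_2,\dots,B_mg_m)=\ip{B_1\ol D,\ol D}\geq2^{-2tC_H\rho}.\]
Proposition \ref{key} now gives \eqref{hyp} with $C=8mtC_H$. It follows that $T(g_2,\dots,g_m)$ is large for some $g_j\in\A_t$. The functions $a_j'=B_jg_j$ then belong to $\A_t$, by Lemma \ref{links}(4).
\end{proof}

\begin{corollary}\label{structured}
Let $f_1$ be bounded, let $a_2,\dots,a_m\in\A_{k+1}$ and let $r\geq1$. Suppose that $|\Lambda(f_1,a_2,\dots,a_m)|\geq2^{-r}$. Then $\|f_1\|_{U^s}\geq2^{-Q^kr}$.
\end{corollary}

\begin{proof}
If $k<s$, then the $a_j$ already belong to $\A_s$. Otherwise, apply Proposition \ref{lowering} for $t=k,k-1,\dots,s$. In either case we arrive at functions in $\A_s$ for which the average has modulus at least $2^{-Q^kr}$. The dual function at $1$ then belongs to $\A_s$, and the result follows from \eqref{cut}.
\end{proof}

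\section{Proof of the upper bounds}\label{sec:proofs}

It remains to pass from arbitrary bounded functions to members of $\A_{k+1}$. We have two ways of doing this, one for each theorem. First we record the inequalities between our parameters.

\begin{lemma}\label{params}
We have $\kappa\leq2m^{1-1/s}$, $k<2\kappa$ and $k\leq p\log m$.
\end{lemma}

\begin{proof}
If $u$ of the forms span a space of dimension $\rho$, then $u\leq\rho^s$, by degree-$s$ independence. Let $\theta=1-1/s$. Removing a maximal independent subset leaves $u-\rho$ forms, and by concavity
\[(u-\rho)^\theta\leq u^\theta-\theta\rho u^{-1/s}\leq u^\theta-1/2.\]
So the greedy partition has at most $2m^\theta$ parts.

For the second inequality, fix $j$ and partition the other forms into at most $\kappa$ independent sets. If one of these sets has $L_j$ in its span, then the expression for $L_j$ is unique. Move one form that occurs in this expression into a class of its own. Neither of the resulting classes has $L_j$ in its span, so $k+1\leq2\kappa$.

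For the third, choose $N=\lceil p\log m\rceil$ independent random vectors $v$ with $L_j(v)=1$. Any other form vanishes at each of them with probability $1/p$. Since $m(1-1/p)^N<1$, there is a choice for which every other form vanishes at one of the vectors. This gives a suitable division into $N$ classes, so $k\leq N-1$.
\end{proof}

The Cauchy-Schwarz complexity enters through the following observation.

\begin{lemma}\label{dual}
Every dual function $D_j$ belongs to $\A_{k+1}$.
\end{lemma}

\begin{proof}
There are vectors $v^0,\dots,v^k\in\F_p^d$ such that $L_j$ takes the value $1$ at all of them, while every other form vanishes at one of them at least. Then $\prod_{i\neq j}f_i(L_i(x))$ belongs to $\A[v^0,\dots,v^k]$. Now apply Lemma \ref{rules}(4) with $\pi=L_j$.
\end{proof}

By symmetry, it is enough to prove both theorems with $\|f_1\|_{U^s}$ in place of the minimum.

\begin{proof}[Proof of Theorem \ref{main}]
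Suppose that $|\Lambda(f_1,\dots,f_m)|\geq2^{-r}$ with $r\geq1$. Partition $\{2,\dots,m\}$ into at most $\kappa$ sets $I$, each of which indexes linearly independent forms. For such a set, the map $x\mapsto(L_j(x))_{j\in I}$ is a surjection onto $G^I$. So if we fix bounded functions at the indices outside $I$, then $\Lambda$ has a bounded kernel as a form in the remaining functions. By Lemma \ref{dual} it satisfies \eqref{hyp} with $\K_j=\A_{k+1}$ and $C=1$.

We may therefore apply Proposition \ref{simul} to each set $I$ in turn, multiplying $r$ by $O(m^3)$ each time. This produces $a_2,\dots,a_m\in\A_{k+1}$ with
\[|\Lambda(f_1,a_2,\dots,a_m)|\geq2^{-m^{O(\kappa)}r}.\]
Corollary \ref{structured} and Lemma \ref{params} give $\|f_1\|_{U^s}\geq2^{-Cr}$ with $C=(m\log H)^{O(\kappa)}$.

This proves \eqref{control} when $|\Lambda|\leq1/2$, and in all cases it shows that $\|f_1\|_{U^s}\geq(|\Lambda|/2)^C$. To remove the factor $2^{-C}$, apply this inequality to the tensor powers $f_j^{\otimes N}$ on $G^N$, take $N$th roots and let $N$ tend to infinity.
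\end{proof}

For the second theorem we replace the functions one at a time, but in such a way that the average hardly decreases. The device of approximating by a polynomial in a dual function goes back to \cite{GTprimes}; see also \cite{G2}.

\begin{proof}[Proof of Theorem \ref{second}]
Let $N=\lceil4m^2\e^{-2}\rceil$ and $\gamma_i=4^{-i}\binom{2i}{i}$. For $|\zeta|\leq1$ define
\[P(\zeta)=\ol\zeta\sum_{i=0}^{N-1}\gamma_i(1-|\zeta|^2)^i.\]
The $\gamma_i$ are positive and decreasing, and for $\zeta\neq0$ the full series sums to $1/|\zeta|$. Hence $|P(\zeta)|\leq1$ and
\[0\leq|\zeta|-\zeta P(\zeta)\leq\gamma_N\leq N^{-1/2}\leq\e/2m.\]
As a polynomial in $\zeta$ and $\ol\zeta$, $P$ has coefficients whose moduli add up to at most $2^N$. So $2^{-N}P(D)\in\A_{k+1}$ whenever $D\in\A_{k+1}$.

For $j=2,\dots,m$ in turn, replace $f_j$ by $P(D_j)$, where $D_j$ is the dual function formed from the current functions. Before the replacement the average has modulus at most $\|D_j\|_1$, and afterwards it is at least $\|D_j\|_1-\e/2m$. All the functions remain bounded, and at the end the average is at least $\e/2$. By Lemma \ref{dual}, rescaling gives $a_2,\dots,a_m\in\A_{k+1}$ with
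\[|\Lambda(f_1,a_2,\dots,a_m)|\geq2^{-mN}\e/2\geq2^{-O(m^3\e^{-2})}.\]
The theorem follows from Corollary \ref{structured} and Lemma \ref{params}.
\end{proof}

\section{A lower bound}

To prove Theorem \ref{lower} we construct a system that is degree-$s$ independent over $\Q$, but only at the price of an exponentially large denominator. As in Manners's lower bounds in terms of the height \cite{M1,M2}, the functions are polynomial phases only locally. The denominator comes from a long chain of doublings, a device that is also used to produce large torsion in small simplicial complexes \cite{New}. We write $e(y)=\exp(2\pi iy)$.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $N$ be large, and take $d=sN$ variables, divided into $s$ blocks of size $N$. Call a monomial of degree $s$ \emph{transversal} if it contains one variable from each block. Let $\mathcal N$ be the rational span of the other monomials of degree $s$. Our system has two kinds of form.

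For each non-transversal monomial $y_1\cdots y_s$, where the $y_i$ are variables and need not be distinct, we include the form $y_1+\dots+y_s$. It misses a block, so its $s$th power lies in $\mathcal N$. The coefficient vectors of these forms are distinct non-negative integer vectors with sum $s$. If $\beta$ is one of them, then the polynomial
\[\alpha\mapsto\prod_{i=1}^d\ \prod_{0\leq l<\beta_i}\bigl(s\alpha_i-l(\alpha_1+\dots+\alpha_d)\bigr)\]
is homogeneous of degree $s$, is non-zero at $\beta$, and vanishes at all the others. Hence the $s$th powers are linearly independent, and by counting they form a basis of $\mathcal N$.

Let $R=N^s$, and list the transversal monomials as $E_1,\dots,E_R$ in such a way that consecutive ones differ in just one variable. Put $P_l=2E_l-E_{l+1}$ for $l<R$, and $P_R=E_R$. Each $P_l$ is a product $u_1\cdots u_s$, where $u_i$ is either a variable from the $i$th block or $2y-y'$ for two such variables. We include the form $u_1+\dots+u_s$, whose $s$th power is congruent to $s!P_l$ modulo $\mathcal N$.

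We now have $m=\binom{d+s-1}{s}=O_s(N^s)$ forms whose $s$th powers are linearly independent over $\Q$, and therefore modulo every sufficiently large prime. Label them so that $L_1$ corresponds to $P_R$, and let $q=2^{R-1}$. Since
\[P_R+\sum_{l<R}2^{R-1-l}P_l=qE_1,\]
there are rational numbers $\theta_j$ such that
\begin{equation}\label{relation}
\sum_{j=1}^m\theta_jL_j^s=E_1\qquad\text{and}\qquad\theta_1=\frac1{s!\,q}.
\end{equation}

To bound the Cauchy-Schwarz complexity, fix a form $L_j$. In each block, identify with one another all the variables that do not occur in $L_j$. The forms then have only $O_s(1)$ distinct images. Within a block, no non-empty set of non-zero coefficients of a form adds up to zero. So a form that involves a variable outside $L_j$ still does so afterwards, while the other forms are unchanged. Thus no other form becomes a multiple of $L_j$, and grouping the forms by their images gives the required classes.

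Now take $n=1$. For $z\in\F_p$, let $\tilde z$ be its representative in $(-p/2,p/2)$, and put $f_j(z)=e(\theta_j\tilde z^s)$. For each variable $y$ the form $sy$ belongs to the system. We multiply the corresponding function by the characteristic function of $\{sz:|\tilde z|<p/(2s+4)\}$. This does not affect $f_1$.

The product $\prod_jf_j(L_j(x))$ now vanishes unless every variable has a representative of modulus less than $p/(2s+4)$. The coefficients of each form have moduli that add up to at most $s+2$, so in that case no reduction modulo $p$ takes place. By \eqref{relation} the product is then $e(E_1(\tilde x))=1$. Therefore, for large $p$,
\begin{equation}\label{big}
\Lambda(f_1,\dots,f_m)\geq(s+3)^{-d}.
\end{equation}

It remains to estimate $\|f_1\|_{U^s}$. Let $\phi(y)=e(\theta_1y^s)$, which is a function on $Z=\Z/s!q\Z$. If $q$ divides $h_2\cdots h_s$, then one of the factors is divisible by $2^{\lceil(R-1)/(s-1)\rceil}$. Hence
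\[\|\phi\|_{U^s(Z)}^{2^s}=\E_{h\in Z^s}e(h_1\cdots h_s/q)\leq(s-1)2^{-(R-1)/(s-1)}.\]
Write $\|f_1\|_{U^s}^{2^s}$ as an average over integer points $(x,h_1,\dots,h_s)$ of $[0,p)^{s+1}$. This cube splits into $O_s(1)$ dilates of fixed convex polytopes, on each of which the nearest integer to $(x+\omega\cdot h)/p$ is constant for every $\omega\in\{0,1\}^s$. On each piece we are averaging a product of fixed translates of $\phi$ and $\ol\phi$. The integer points of each piece are equidistributed modulo $s!q$, up to an error $o(p^{s+1})$ as $p\to\infty$. The Cauchy-Schwarz inequality for the $U^s$ norm on $Z$ therefore gives
\[\|f_1\|_{U^s}^{2^s}\leq\|\phi\|_{U^s(Z)}^{2^s}+o(1).\]

So for large $N$, and $p$ large in terms of $N$, the quantity $\log(1/\|f_1\|_{U^s})$ is at least $N^s$ times a positive constant that depends only on $s$. On the other hand, $\log(1/\Lambda)=O_s(N)$ by \eqref{big}. Any exponent in \eqref{control} is thus at least a constant multiple of $N^{s-1}$, and hence of $m^{1-1/s}$.
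\end{proof}

A gap remains between Theorems \ref{main} and \ref{lower}. When $k$ is bounded, Corollary \ref{structured} loses only a polynomial in $m$, so the whole of the superpolynomial loss occurs in the $\kappa$ rounds of the initial replacement. A positive answer to the following question would therefore give an exponent polynomial in $m$ under the hypotheses of Theorem \ref{gw}.

\begin{problem}
Let $L_1,\dots,L_m$ have Cauchy-Schwarz complexity $k$, and suppose that $|\Lambda(f_1,\dots,f_m)|\geq2^{-r}$ for some bounded functions $f_j$ and some $r\geq1$. Must there exist $a_2,\dots,a_m\in\A_{k+1}$ with $|\Lambda(f_1,a_2,\dots,a_m)|\geq2^{-m^{O_k(1)}r}$?
\end{problem}

Finally, our example needs $p$ to be large in terms of $m$, so it leaves open a stronger possibility for a fixed field.

\begin{problem}
Does \eqref{control} hold for all degree-$s$ independent systems over $\F_p$ with an exponent that depends only on $p$ and $s$?
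\end{problem}

\end{document}
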